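\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Orb}{\mathbb{O}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Walg}{\mathcal{W}}
\newcommand{\Str}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\Xc}{\mathfrak{X}}
\newcommand{\Der}{\mathfrak{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
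\newcommand{\tr}{\operatorname{tr}}
\numberwithin{equation}{section}
\title[Quantizations of nilpotent orbits]{A short proof of Losev's theorem on quantizations of nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Losev proved that the algebra of functions on a nilpotent orbit can be quantized, uniquely so for a birationally rigid orbit, and that for all but four special orbits the central character can be taken integral. We give a simpler proof. The main step is a count of derivations of a W-algebra, followed by a comparison of two Hilbert functions. It reduces integrality to a parity condition, which we check by hand.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Nilpotent orbits and their quantizations}
Fix a complex semisimple Lie algebra $\g$, its simply connected group $G$, and a nilpotent orbit $\Orb\subset\g\cong\g^*$. Write $\U=U(\g)$, and let $Z(\g)$ be its center. Dilations define a grading on the Poisson algebra $\C[\Orb]$. A \emph{quantization} of $\C[\Orb]$ is a filtered algebra $\A$ with a graded Poisson isomorphism $\gr\A\cong\C[\Orb]$. It is a \emph{Dixmier algebra} if it comes with a filtered lift of the $G$-action and an equivariant homomorphism $\Phi:\U\to\A$ such that each $\xi\in\g$ acts by $[\Phi(\xi),\cdot]$.

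Since $\A^G=\C$, the map $\Phi$ restricts to a character of $Z(\g)$, the \emph{central character} of $\A$. It is \emph{integral} if it is the central character of a Verma module whose highest weight lies in the weight lattice of $G$.

\subsection{Main results}
Four special orbits behave differently from the others:
\begin{equation}\label{eq:four}
A_4+A_1\text{ in }E_7;\qquad A_4+A_1,\ \ A_4+2A_1,\ \ E_6(a_1)+A_1\text{ in }E_8.
\end{equation}
Our goal is the following result, \cite[Theorem 1.1]{L}.

\begin{Thm}[Losev]\label{Thm:main}\leavevmode
\begin{enumerate}
\item For every $\Orb$, the algebra $\C[\Orb]$ is quantized by a Dixmier algebra.
\item For birationally rigid $\Orb$, this Dixmier algebra is unique up to isomorphism.
\item Let $\g$ be simple and $\Orb$ special. If $\Orb$ is not in \eqref{eq:four}, then some such Dixmier algebra has integral central character. In particular, the algebra in (2) does when $\Orb$ is birationally rigid. If $\Orb$ is in \eqref{eq:four}, then none does.
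\end{enumerate}
\end{Thm}

Part (3) is stated in \cite{L} for the algebra in (2). We prove it for all special orbits, as in \cite[Proposition 7.1]{L_HC}. It extends to semisimple $\g$ by taking tensor products.

The difficulty lies in (3). The proof in \cite{L} first establishes an equivalence between categories of Harish-Chandra bimodules, using derived functors on $\hbar$-adically completed modules. It then needs to know when a certain weight $\delta$ is integral. For this it quotes the existence of one-dimensional W-algebra modules with integral central character in the classical and the rigid cases, \cite{L_dim,P3}. For the exceptions it also uses the classification in \cite{LO}. Another route is to classify all quantizations, \cite{L_def}, and to compute their central characters orbit by orbit, \cite{P3,LMM,MM}.

We need none of these results. In place of the equivalence we show that a single $\Hom$ space between finite dimensional modules is nonzero (Theorem \ref{Thm:link}). The integrality of $\delta$ then follows from a short argument in the classical types and from Dynkin indices in the exceptional ones. A parity count treats the four exceptions together. We recover neither the equivalence nor the values of the central characters.

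Several ideas come from \cite{L}: the proof of (2), the plan of comparing a one-dimensional W-algebra module with an integral one, the role of $\delta$, and the use of Grothendieck's finiteness theorem. Like \cite{L}, we take the geometry of orbit closures from Namikawa \cite{N1} and Fu \cite{Fu}. Translations of W-algebra modules and their filtrations were studied by Goodwin \cite{Go}. The condition on $\delta$ is a form of admissibility, and its link with special orbits in classical types appears, for example, in \cite{JLS}.

\subsection{Content of the paper}
Sections \ref{S_orb} and \ref{S_W} collect known facts on orbits, W-algebras and quantizations. The new arguments are in Sections \ref{SS_transl}--\ref{SS_delta}, and Section \ref{SS_final} deduces Theorem \ref{Thm:main}.

\section{Preliminaries on nilpotent orbits}\label{S_orb}
\subsection{Notation and special orbits}
Choose an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $e\in\Orb$. For a $G$-module $E$, let $E(j)$ be the $j$-eigenspace of $h$. The centralizer $\g_e$ of $e$ is graded by nonnegative integers. Its degree zero part $\q$ is the Lie algebra of the reductive group $Q=Z_G(e,h,f)$. Fix a maximal torus $T\subset Q$, with Lie algebra $\tf$ and character lattice $\Xc(T)$.

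Put $\partial\Orb=\overline{\Orb}\setminus\Orb$ and $X=\Spec\C[\Orb]$. The variety $X$ has rational singularities, \cite{Pa}, and so is Cohen--Macaulay.

By \cite{BV}, $\Orb$ is special if and only if $\overline{\Orb}$ is the associated variety of a primitive ideal with integral central character. Tables of special and rigid orbits, of weighted Dynkin diagrams and of duality are in \cite[Chapter 13]{Ca}, \cite{CM} and \cite[Section 5.7]{McG}.

\subsection{Birational induction}
Let $P\subset G$ be a parabolic subgroup with Lie algebra $\p=\lf\oplus\uf$, and let $\Orb'$ be a nilpotent orbit in the Levi subalgebra $\lf$. We say that $\Orb$ is \emph{birationally induced} from $\Orb'$ if $G\times_P(\overline{\Orb}{}'+\uf)$ maps birationally onto $\overline{\Orb}$. If this never happens with $P\neq G$, then $\Orb$ is \emph{birationally rigid}.

We use the following results for simple $\g$.
\begin{itemize}
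\item[(O1)] If $\Orb$ is birationally rigid, then $X$ is $\mathbb{Q}$-factorial and terminal, \cite{N1,Fu}. Its singular locus then has codimension at least $4$, \cite{N2}.
\item[(O2)] In type $A$, every orbit is birationally induced from a zero orbit. In types $B,C,D$, let $\mu$ be the partition of $\Orb$. If $\mu_i-\mu_{i+1}\geqslant2$, then $\Orb$ is birationally induced from the orbit obtained by deleting two columns of length $i$ from $\mu$, with zero component in $\mathfrak{gl}_i$. If there is no such $i$, then $\codim\partial\Orb\geqslant4$. In that case $\Orb$ is birationally rigid, except for $\mu=(2^{2n},1^2)$ in $\mathfrak{so}_{4n+2}$, which is birationally induced from a zero orbit. See \cite[1.3.2, 1.4.3 and Section 2]{N1}.
\item[(O3)] In the exceptional types, the birationally rigid orbits are the rigid ones, $A_2+A_1$ in $E_7$, and the first three orbits in \eqref{eq:four}. The rigid orbits with $\codim\partial\Orb=2$ are six nonspecial ones. See \cite[Proposition 3.1 and the proof of Theorem 5.1]{Fu}.
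\end{itemize}

\begin{Lem}\label{Lem:rigid}
Let $\g$ be simple and $\Orb$ birationally rigid. Then $(\q^*)^Q=0$ and $H^2(\Orb,\C)=0$. If $\Orb$ is also special and not in \eqref{eq:four}, then $\codim\partial\Orb\geqslant4$.
\end{Lem}
\begin{proof}
The normal cone $X$ has trivial Picard group. Its class group is $\operatorname{Pic}\Orb$, the character group of $Z_G(e)$. By (O1) this group is finite. Its complexification is $(\q^*)^Q\cong H^2(\Orb,\C)$. The last claim is contained in (O2) and (O3), except for $A_2+A_1$ in $E_7$. That orbit has dimension $76$, and $E_7$ has no orbit of dimension $74$.
\end{proof}

The next statement is needed only to extend Theorem \ref{Thm:main}(3) beyond birationally rigid orbits. Its proof follows that of \cite[Proposition 2.3]{L}.

\begin{Lem}\label{Lem:special}
Let $\g$ be simple, and let $\Orb$ be special, not birationally rigid, and not in \eqref{eq:four}. Then $\Orb$ is birationally induced from a special orbit of a proper Levi subalgebra, with no component in \eqref{eq:four}.
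\end{Lem}
\begin{proof}
In types $B,C,D$, being special is a parity condition on the multiplicities of the columns of $\mu$. So the classical types follow from (O2). Let $\g$ be exceptional. We may assume that $\Orb$ is not birationally induced from a zero orbit, so it is not even.

Suppose that the centralizer of $e$ in the adjoint group is connected. Then every induction to $\Orb$ is birational. By the tables, the dual of a distinguished orbit is even or rigid. Hence the dual of $\Orb$ meets a proper Levi subalgebra, and $\Orb$ is induced from a special orbit of it by \cite[Theorem 8.3.1]{CM}.

The remaining orbits are treated in \cite[Section 3]{Fu}. In $E_7$, the orbits $A_3+A_2$ and $D_5(a_1)$ are birationally induced from $(2^21^6)\times0$ in $D_5+A_1$ and $(3^22^21^2)$ in $D_6$. In $E_8$, the orbits $A_3+A_2$, $E_7(a_3)$, $D_5(a_1)$, $E_7(a_4)$ come, in this order, from $(2^21^{10})$ in $D_7$, from $(3^22^21^2)$ in $D_6$, and from $A_2+A_1$ and $A_3+A_2$ in $E_7$. All the inducing orbits are special.

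Finally, the only orbit from \eqref{eq:four} in a proper Levi subalgebra is $A_4+A_1$ in $E_7\subset E_8$. It induces to $E_6(a_1)+A_1$, which is excluded.
\end{proof}

\section{Preliminaries on W-algebras and quantizations}\label{S_W}
\subsection{W-algebras}\label{SS_W}
Let $\chi\in\g^*$ correspond to $e$, and let $S\subset\g^*$ be the Slodowy slice through $\chi$. Put $\n=\bigoplus_{i<0}\g(i)$, $\m=\bigoplus_{i<-1}\g(i)$ and $\m_\chi=\{x-\chi(x):x\in\m\}$. The W-algebra is $\Walg=(\U/\U\m_\chi)^{\operatorname{ad}\n}$. It carries an action of $Q$ and contains $Z(\g)$ as its center.

For a finite dimensional $G$-module $E$, we make $E\otimes\U$ a $\U$-bimodule with the diagonal left action and the obvious right action. Then
$$\B_E=(E\otimes\U/\U\m_\chi)^{\operatorname{ad}\n}$$
is a $Q$-equivariant $\Walg$-bimodule. The Kazhdan filtration $K$ places $\g(i)\subset\U$ in degree $i+2$ and $E(j)$ in degree $j$. Restricting symbols to $S$ gives
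\begin{equation}\label{eq:gr}
\gr\Walg=\C[S],\qquad \gr\B_E=E\otimes\C[S],
\end{equation}
where $\C[S]$ is positively graded, with vertex $\chi$. The first equality is \cite[Theorem 4.1]{GG}, and the second has the same proof, see \cite{Go}. Indeed, $\chi+\m^\perp\cong\exp(\n)\times S$, so $\gr(E\otimes\U/\U\m_\chi)$ has no higher $\n$-cohomology.

There is a $Q$-equivariant linear map $\Theta:\g_e\to\Walg$ whose image generates $\Walg$ and which has the following properties. See \cite[Theorem 4.6]{P1}, \cite[Section 2]{P2} and \cite[Section 3]{BGK}.
\begin{itemize}
\item[(W1)] For $x\in\g_e(i)$, the element $\Theta(x)$ has a representative in $K_{i+2}\U$ whose symbol $F\in\C[\g^*]$ satisfies $d_\chi F=x$.
\item[(W2)] For $x\in\g_e(i)$ and $y\in\g_e(k)$, the difference $[\Theta(x),\Theta(y)]-\Theta([x,y])$ is a linear combination of $1$ and of products $\Theta(x_1)\cdots\Theta(x_r)$ with $x_s\in\g_e(i_s)$ and $\sum i_s<i+k$.
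\item[(W3)] On $\q$, the map $\Theta$ is a Lie algebra homomorphism, and $\Theta(x)$ has a representative in $x+U(\n)$.
\end{itemize}
Left and right multiplication by an element of $U(\n)$ agree on $\operatorname{ad}\n$-invariants. So (W3) shows that, for $x\in\q$, the operator $[\Theta(x),\cdot]$ on $\Walg$ and on $\B_E$ is the differential of the $Q$-action. We regard $\Walg$-modules as $\q$-modules through $\Theta$.

\subsection{Ideals and highest weights}\label{SS_hw}
Let $\J\subset\U$ be an ideal with associated variety $\overline{\Orb}$. By \cite[Theorem 1.2.2]{L_W} and \cite[Section 3]{L_fd}, it determines a $Q$-stable ideal $\J_\dagger\subset\Walg$ containing $\J\cap Z(\g)$. The codimension of $\J_\dagger$ is the multiplicity of $\U/\J$ along $\Orb$. We need two consequences.
\begin{itemize}
\item[(W4)] If $\Orb$ is special, then $\Walg$ has a finite dimensional irreducible module with integral central character.
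\item[(W5)] A Dixmier algebra $\A$ quantizing $\C[\Orb]$ gives a $Q$-invariant homomorphism $\eps:\Walg\to\C$ with the same central character as $\A$.
\end{itemize}
For (W5), take $\J=\ker\Phi$. It annihilates $\A$, and $\U/\J$ embeds in $\A$. So $\U/\J$, like $\A$, has associated variety $\overline{\Orb}$ and multiplicity one.

The $T$-module $\g(1)\cong\g(-1)$ is self-dual. Fix a generic cocharacter of $T$, and let $\delta$ be half the sum of the weights of $\g(1)$ that are positive on it. The class of $\delta$ modulo $\Xc(T)$ does not depend on this choice. We call $\delta$ \emph{integral} if $\delta\in\Xc(T)$.

Let $\Walg_\sharp$ be the left ideal of $\Walg$ generated by the vectors of positive $T$-weight, and let $\g_0=\g^T$. By \cite[Theorems 4.3 and 4.7]{BGK}, the quotient $\Walg^T/(\Walg^T\cap\Walg_\sharp)$ is isomorphic to the W-algebra of $(\g_0,e)$. The isomorphism sends $\Theta(\xi)$, for $\xi\in\tf$, to $\xi+\delta'(\xi)\in Z(\g_0)$, where $\delta'\in\delta+\Xc(T)$. On $Z(\g)$ it is the Harish-Chandra map $Z(\g)\to Z(\g_0)$, up to a shift by an integral weight. As observed in \cite[Proposition 4.2]{L}, this has the following consequence.

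\begin{Lem}\label{Lem:weights}
Let $V$ be a finite dimensional irreducible $\Walg$-module with integral central character. Then $\tf$ acts on $V$ diagonalizably, with weights in $\delta+\Xc(T)$.
\end{Lem}
\begin{proof}
Any $\tf$-eigenvector generates $V$. So the action is diagonalizable, and its weights lie in one coset of $\Xc(T)$. A highest weight space is killed by $\Walg_\sharp$, and thus contains an eigenvector for $Z(\g_0)$. The corresponding character of $Z(\g_0)$ is that of a highest weight $\nu$. The weight $\nu$ is integral because the central character of $V$ is. On this eigenvector $\Theta(\tf)$ acts by $\nu|_\tf+\delta'$.
\end{proof}

\subsection{Quantizations}
Every quantization $\A$ of $\C[\Orb]$ is a Dixmier algebra in exactly one way. Indeed, $\A_{\leqslant1}$ is a central extension of the Lie algebra $\C[\Orb]_1$ by $\C$. By Whitehead's lemmas, $\g\to\C[\Orb]_1$ lifts uniquely to a homomorphism $\Phi:\g\to\A_{\leqslant1}$. Its adjoint action preserves the finite dimensional spaces $\A_{\leqslant i}$, so it integrates to $G$. Conversely, the map $\Phi$ of any Dixmier structure is such a lift, because the Poisson center of $\C[\Orb]$ is $\C$. From now on we speak simply of quantizations.

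We use one theorem on sheaves, \cite[Theorem 1.8]{BK} in the graded form of \cite[Section 2.3]{L_iso}. Let $Y$ be a smooth symplectic variety with a $\C^\times$-action of weight one on the form, and assume $H^1(Y,\Str_Y)=H^2(Y,\Str_Y)=0$. Then the isomorphism classes of complete filtered quantizations of $\Str_Y$, taken as sheaves on $\C^\times$-stable open sets, are in bijection with $H^2(Y,\C)$.

\begin{Lem}\label{Lem:unique}
If $\Orb$ is birationally rigid, then $\C[\Orb]$ has exactly one quantization.
\end{Lem}
\begin{proof}
Let $Y$ be the smooth locus of $X$. Apply (O1) and Lemma \ref{Lem:rigid} to the simple factors of $\g$. We get $\codim(X\setminus Y)\geqslant4$ and $H^2(\Orb,\C)=0$. Since $X$ is affine and Cohen--Macaulay, $H^1(Y,\Str_Y)=H^2(Y,\Str_Y)=0$. Since $Y\setminus\Orb$ has codimension at least $2$, also $H^2(Y,\C)=0$. So $\Str_Y$ has exactly one quantization. Its global sections quantize $\C[Y]=\C[\Orb]$, because $H^1(Y,\Str_Y)=0$.

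Conversely, any quantization $\A$ of $\C[\Orb]$ microlocalizes to a quantization of $\Str_Y$. The map from $\A$ to the global sections is an isomorphism, as one sees on associated graded algebras.
\end{proof}

The other orbits are reached by the standard induction of Dixmier algebras, compare \cite{Vo}.

\begin{Lem}\label{Lem:ind}
Let $\Orb$ be birationally induced from $\Orb'\subset[\lf,\lf]$. If $\C[\Orb']$ has a quantization $\A'$, then $\C[\Orb]$ has a quantization $\A$. If $\A'$ has integral central character, then $\A$ can be chosen to have one too.
\end{Lem}
\begin{proof}
Extend $\Phi':[\lf,\lf]\to\A'$ to $\p$, by zero on $\uf$ and by a character on the center of $\lf$. Let $P$ act on $G$ by right translations. The quantum Hamiltonian reduction of $\mathcal{D}_G\otimes\A'$ by $P$ is a sheaf of filtered algebras on $G/P$, locally isomorphic to $\mathcal{D}_{G/P}\otimes\A'$. Its associated graded is the direct image of $\Str_Y$, where $Y$ is the normalization of $G\times_P(\overline{\Orb}{}'+\uf)$. The map $Y\to X$ is proper and birational, and both varieties have rational singularities. Hence $\C[Y]=\C[\Orb]$ and $H^1(Y,\Str_Y)=0$. So the algebra $\A$ of global sections quantizes $\C[\Orb]$, with $\Phi$ given by left translations.

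Let $\iota$ denote the antipode, and let $\operatorname{pr}:Z(\g)\to Z(\lf)$ be the projection along $\U\uf$. The left action of $z\in Z(\g)$ on $\C[G]$ is the right action of $\iota(z)$. In the reduction it becomes the scalar $\Phi'(\iota\operatorname{pr}\iota(z))$. Both $\iota$ and $\operatorname{pr}$ preserve integrality of central characters. Every integral weight of $[\lf,\lf]$ extends to an integral weight of $G$. So if $\A'$ is integral, a suitable character of the center of $\lf$ makes $\A$ integral.
\end{proof}

\section{Proofs of the main results}
In Sections \ref{SS_transl} and \ref{SS_link}, we fix a homomorphism $\eps:\Walg\to\C$ that vanishes on $\Theta(\q)$.

\subsection{Translations of a one-dimensional module}\label{SS_transl}
For a finite dimensional $G$-module $E$, consider the $\Walg$-module $M_E=\B_E/\B_E\ker\eps$. Put $E_{\leqslant j}=\bigoplus_{k\leqslant j}E(k)$.

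\begin{Lem}\label{Lem:transl}
There is an isomorphism of $\q$-modules $M_E\cong E$ under which
$$\Theta(x)v\in xv+E_{\leqslant i+j-1}\qquad\text{for all }x\in\g_e(i),\ v\in E(j).$$
\end{Lem}
\begin{proof}
By \eqref{eq:gr}, there is a $Q$-equivariant linear map $v\mapsto b_v$ from $E$ to $\B_E$ such that, for $v\in E(j)$, the element $b_v\in K_j\B_E$ has symbol $v\otimes1$. Then $K_a\B_E=\bigoplus_j b_{E(j)}K_{a-j}\Walg$, and $\B_E$ is a free right $\Walg$-module on $b_E$. We identify $M_E$ with $E$ by sending the class of $b_v$ to $v$. Since $K_0\Walg=\C$ and $K_{-1}\Walg=0$, we have:
\begin{itemize}
\item[($*$)] the image of $b\in K_a\B_E$ lies in $E_{\leqslant a}$, and its component in $E(a)$ is the value at $\chi$ of the symbol of $b$.
\end{itemize}
Now $\Theta(x)v$ is the image of $[\Theta(x),b_v]$ plus $\eps(\Theta(x))v$. For $x\in\q$ this equals $xv$.

Let $i>0$, so that the second summand lies in $E_{\leqslant i+j-1}$. Choose representatives of $\Theta(x)$ and $b_v$ with symbols $F$ as in (W1) and $s\in E\otimes\C[\g^*]$. Their commutator has Kazhdan degree at most $i+j$. Its symbol is $\sum_a(\partial F/\partial\xi_a)(\xi_a\cdot s)$, where the $\xi_a$ form a basis of $\g$ and the dot is the diagonal action. Since $d_\chi F=x$ and $x$ fixes $\chi$, the value of this symbol at $\chi$ is $(x\cdot s)(\chi)=x(s(\chi))=xv$. Now apply ($*$).
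\end{proof}

\subsection{Linkage theorem}\label{SS_link}
\begin{Thm}\label{Thm:link}
Assume that $\codim\partial\Orb\geqslant4$. Let $V$ be a finite dimensional irreducible $\Walg$-module on which the action of $\q$ integrates to $Q^\circ$. Then $V$ embeds in $M_E$ for some $E$. If $V$ has integral central character, then so does $\eps$.
\end{Thm}
\begin{proof}
Let $Z=Z_G(e)^\circ$ act on $V$ through its reductive quotient $Q^\circ$. Give $V$ degree zero. Then $h$ grades the $Z$-module $N=E\otimes V^*$, as well as its cohomology
$$H^i(Z,N)=H^i(\g_e,\q;N).$$
The subscript $\leqslant j$ will denote the sum of the components of degree at most $j$.

\emph{Step 1.} We claim that if $\Hom_\Walg(V,M_E)=0$, then
\begin{equation}\label{eq:ineq}
\dim H^0(Z,N)_{\leqslant j}\leqslant\dim H^1(Z,N)_{\leqslant j}\quad\text{for all }j.
\end{equation}
Identify $N$ with the $\Walg$-bimodule $\Hom_\C(V,M_E)$, and let $x\in\g_e(i)$. By Lemma \ref{Lem:transl}, left and right multiplication by $\Theta(x)$ raise degrees by at most $i$. Moreover, the degree $i$ part of $[\Theta(x),\cdot]$ is the action of $x$ on $N$. For $x\in\q$ there are no lower terms.

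Let $\Der_j$ be the space of derivations $D:\Walg\to N$ that kill $\Theta(\q)$ and map $\Theta(\g_e(i))$ into $N_{\leqslant i+j}$ for all $i$. For $D\in\Der_j$ and $x\in\g_e(i)$, let $c(x)$ be the component of $D\Theta(x)$ of degree $i+j$. Apply $D$ to the relation in (W2). By the Leibniz rule, the products listed there contribute nothing in degree $i+k+j$. So
$$x\,c(y)-y\,c(x)=c([x,y]).$$
Thus $c$ lies in the space $\mathcal{Z}^1$ of $1$-cocycles of $(\g_e,\q)$ with values in $N$, and has degree $j$. It vanishes exactly when $D\in\Der_{j-1}$. Since $\Theta(\g_e)$ generates $\Walg$, we have $\Der_j=0$ for $j\ll0$. Therefore $\dim\Der_j\leqslant\dim\mathcal{Z}^1_{\leqslant j}$.

Taking inner derivations maps $N^\q_{\leqslant j}$ to $\Der_j$. The kernel lies in $\Hom_\Walg(V,M_E)=0$. Hence $\dim N^\q_{\leqslant j}\leqslant\dim\mathcal{Z}^1_{\leqslant j}$. Subtracting from both sides the rank of the differential $N^\q_{\leqslant j}\to\mathcal{Z}^1_{\leqslant j}$ gives \eqref{eq:ineq}.

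\emph{Step 2.} Consider the vector bundle $G\times_ZV^*$ on $G/Z$. Let $\V$ be its direct image under the finite cover $G/Z\to\Orb$. By the Peter--Weyl decomposition of $\C[G]$,
$$H^i(\Orb,\V)=H^i(Z,\C[G]\otimes V^*)=\bigoplus_E E^*\otimes H^i(Z,E\otimes V^*),$$
with $E$ running over the irreducible $G$-modules. We grade this space by the second factors. It is then a graded $\C[\overline{\Orb}]$-module, with linear functions in degree $2$. Suppose that $V$ embeds in no $M_E$. Multiplying \eqref{eq:ineq} by $\dim E$ and summing over $E$, we get
\begin{equation}\label{eq:hilb}
\dim H^0(\Orb,\V)_{\leqslant j}\leqslant\dim H^1(\Orb,\V)_{\leqslant j}\quad\text{for all }j.
\end{equation}

Since $\Orb$ is quasi-affine, $H^0(\Orb,\V)$ is nonzero. It is torsion-free, so it contains a shifted copy of $\C[\overline{\Orb}]$. The left side of \eqref{eq:hilb} therefore grows at least as fast as $j^{\dim\Orb}$.

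On the other hand, let an affine variety have a smooth dense open subset whose complement has codimension at least $3$. By Grothendieck's finiteness theorem, \cite[Expos\'e VIII, Corollaire 2.3]{Gr}, the first cohomology of a vector bundle on this subset is finitely generated over the coordinate ring. So $H^1(\Orb,\V)$ is a finitely generated $\C[\overline{\Orb}]$-module. It is supported on $\partial\Orb$, since it vanishes over principal open subsets of $\overline{\Orb}$ contained in $\Orb$. The right side of \eqref{eq:hilb} is thus $o(j^{\dim\Orb})$. This contradiction shows that $V\subset M_E$ for some $E$.

\emph{Step 3.} Write $\psi_\lambda$ for the central character of highest weight $\lambda$. Consider the pairs $(\psi_{\lambda+\nu},\psi_\lambda)$, where $\lambda$ is arbitrary and $\nu$ is a weight of $E$. They form a closed subset of $\Spec(Z(\g)\otimes Z(\g))$. By a theorem of Kostant, in the form of \cite[Theorem 2.5]{BG}, the ideal of this subset annihilates the bimodule $E\otimes\U$. So it annihilates the subquotient $M_E$, on which $Z(\g)$ acts from the right by $\eps$. Hence the central characters of $V$ and $\eps$ form such a pair. If $\lambda+\nu$ is integral, then so is $\lambda$.
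\end{proof}

\subsection{Integrality of $\delta$}\label{SS_delta}
For a cocharacter $\theta$ of $T$, let $\g_k$ be the $k$-eigenspace of $\theta$ in $\g$. The nonzero weights of $\g(1)$ come in opposite pairs, so
\begin{equation}\label{eq:parity}
2\delta(\theta)\equiv\sum_{k>0\text{ odd}}\dim(\g_k\cap\g(1))\equiv\tfrac12\tr(\theta^2|_{\g(1)})\pmod 2.
\end{equation}

\begin{Prop}\label{Prop:yes}
Let $\g$ be simple, and let $\Orb$ be special, birationally rigid, and not in \eqref{eq:four}. Then $\delta$ is integral.
\end{Prop}
\begin{proof}
We may assume $\Orb\neq\{0\}$, which rules out type $A$.

\emph{Classical types.} The weights of a finite dimensional $\q$-module are integral on the coroots of $\q$. By (W4) and Lemma \ref{Lem:weights}, so is $\delta$.

Write the defining representation of $\g$ as $\bigoplus R_i\otimes S_i$, where $S_i$ is the irreducible $\mathfrak{sl}_2$-module of dimension $i$. The spaces $R_i$ are orthogonal for one parity of $i$ and symplectic for the other. The group $Q^\circ$ is a finite cover of the product of the corresponding groups $\operatorname{SO}(R_i)$ and $\operatorname{Sp}(R_i)$. So it suffices to evaluate $\delta$ on cocharacters of these factors.

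The cocharacter lattice of $\operatorname{Sp}(R_i)$ is spanned by coroots, so $\delta$ is integral on it. Next, $\g(1)$ is a sum of modules $R_i\otimes R_k$ with $i-k$ odd, and symplectic spaces have even dimension. So, for a factor $\operatorname{SO}(R_i)$, the module $\g(1)$ is the sum of a trivial module and an even number of copies of $R_i$. Then \eqref{eq:parity} is even on the cocharacters of this factor.

\emph{Exceptional types.} Let $G'$ be the derived subgroup of the Levi subgroup $Z_G(h)$. It is simply connected. It contains $Q^\circ$, because $(\q^*)^Q=0$ forces every character of $Z_G(h)$ to be trivial on $Q^\circ$. For a cocharacter $\theta$ of $G'$,
$$\tfrac12\tr(\theta^2|_{\g(1)})=\sum_s d_s\,\tfrac12(\theta_s,\theta_s).$$
Here $s$ runs over the simple factors of $G'$, and $d_s$ is the Dynkin index of $\g(1)$ for the factor $s$. The forms are normalized so that short coroots have square $2$, which makes each $\frac12(\theta_s,\theta_s)$ an integer. So it is enough to see that all $d_s$ are even.

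By (O3) there are twelve orbits to consider. For each of them, $G'$ and $\g(1)$ are read off from the weighted Dynkin diagram. We denote irreducible modules by their dimensions.
$$\begin{array}{c|l|l|l|l}
\g&\Orb&G'&\g(1)&d_s\\ \hline
F_4&\tilde A_1&B_3&8&2\\
&A_1+\tilde A_1&A_1\times A_2&2\otimes6&6,\ 10\\ \hline
E_6&A_1&A_5&20&6\\ \hline
E_7&A_1&D_6&32&8\\
&2A_1&D_5\times A_1&16\otimes2&8,\ 16\\
&A_2+A_1&D_4\times A_1&(8\otimes1)\oplus(8'\otimes2)&6,\ 8\\
&A_2+2A_1&A_1\times A_2\times A_3&2\otimes3\otimes4&12,\ 8,\ 6\\ \hline
E_8&A_1&E_7&56&12\\
&2A_1&D_7&64&16\\
&A_2+A_1&D_6&32\oplus12&10\\
&A_2+2A_1&D_5\times A_2&16\otimes3&12,\ 16\\
&D_4(a_1)+A_1&A_5\times A_1&(20\otimes1)\oplus(6\otimes2)&8,\ 6
\end{array}$$
The last column uses the following indices: $1$ for the defining module of $\operatorname{SL}_n$, $5$ for $S^2\C^3$, $6$ for $\Lambda^3\C^6$, $2$ for the vector module of $D_n$ and the spin module of $B_3$, $2^{n-3}$ for a half-spin module of $D_n$, and $12$ for the module $56$ of $E_7$. Every entry in that column is even.
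\end{proof}

\begin{Prop}\label{Prop:no}
Let $\Orb$ be in \eqref{eq:four}. Then $\delta$ is not integral, and every element of $(\q^*)^Q$ vanishes on $\tf$.
\end{Prop}
\begin{proof}
Let $\theta$ be the fundamental coweight $\omega_6^\vee$ of $E_7$ or $\omega_7^\vee$ of $E_8$, in Bourbaki's numbering. It lies in the coroot lattice. Its centralizer has type $D_5+A_1$ or $E_6+A_1$, respectively. We have $\g_1=R\otimes\C^2$, where $R$ is the module $16$ of $D_5$ or $27$ of $E_6$. The only other nonzero $\g_k$ with $k$ odd and positive is $\g_3=\C^2$ in $E_8$.

Choose the triple $(e,h,f)$ in this centralizer, so that $\theta$ can be taken to be a cocharacter of $T$. Namely, let $e=e'+e''$, where $e''\neq0$ lies in the factor $A_1$ and $e'$ lies in the other factor, as follows.
$$\begin{array}{c|l|l|l}
\g&\Orb&e'&\text{Jordan type of }e'\text{ on }R\\ \hline
E_7&A_4+A_1&A_4&(7,5,3,1)\\
E_8&A_4+A_1&A_4&(7,5^3,3,1^2)\\
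E_8&A_4+2A_1&A_4+A_1&(7,6,5,4,3,2)\\
E_8&E_6(a_1)+A_1&E_6(a_1)&(13,9,5)
\end{array}$$
The Jordan types come from three restrictions. For $A_4\subset D_5$ we have $16=\Lambda^{\mathrm{even}}\C^5$. For $A_5+A_1\subset E_6$ we have $27=(\C^6\otimes\C^2)\oplus\Lambda^4\C^6$. For $C_4\subset E_6$, in which $E_6(a_1)$ is principal, we have $27=\Lambda^2\C^8/\C$.

The weight $1$ has odd multiplicity in $S_i\otimes S_2$ only for $i=1$. So, by \eqref{eq:parity}, $2\delta(\theta)$ is congruent modulo $2$ to the number of blocks of size $1$, plus one in type $E_8$. This is odd in all four rows.

For the second claim, take a maximal torus of $G$ containing $T$ whose Lie algebra contains $h$. In $E_7$ and $E_8$ it is inverted by some $w\in G$. The triple $w(e,h,f)$ lies in $\g^T$ and has middle element $-h$. Hence it is conjugate to $(e,h,f)$ under $Z_G(T)$. So some element of $Q$ acts on $\tf$ by $-1$.
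\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}\label{SS_final}
Part (2) is Lemma \ref{Lem:unique}. Part (1) follows from Lemmas \ref{Lem:unique} and \ref{Lem:ind} by induction on the rank of $\g$. We turn to (3).

Let $\Orb$ be in \eqref{eq:four}, let $\A$ be any quantization, and let $\eps$ be as in (W5). By Proposition \ref{Prop:no}, $\eps$ vanishes on $\Theta(\tf)$, while $0\notin\delta+\Xc(T)$. By Lemma \ref{Lem:weights}, the central character of $\eps$, and hence of $\A$, is not integral.

Next let $\Orb$ be special, birationally rigid, and not in \eqref{eq:four}. Let $\A$ be its quantization, and take $\eps$ as in (W5). By Lemma \ref{Lem:rigid}, $\eps$ vanishes on $\Theta(\q)$ and $\codim\partial\Orb\geqslant4$. Choose a module $V$ as in (W4). By Lemma \ref{Lem:weights} and Proposition \ref{Prop:yes}, $\tf$ acts on $V$ diagonalizably with weights in $\Xc(T)$. So the action of $\q$ integrates to $Q^\circ$. By Theorem \ref{Thm:link}, $\eps$ and $\A$ have integral central character.

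The remaining special orbits are handled by induction on the rank. Take the orbit $\Orb'$ provided by Lemma \ref{Lem:special}. Each of its simple components has a quantization with integral central character. Apply Lemma \ref{Lem:ind} to the tensor product of these quantizations.\qed

\end{document}
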